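\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Visible parts have zero capacity at the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every compact $K\subset\R^d$, $d\ge2$, the visible part of $K$ has zero Riesz $(d-1/2)$-capacity in almost every direction. This is an endpoint form of the bound $\dimH\Vis_e(K)\le d-1/2$ of Orponen--Rutar and He--Jian--Liang, and the proof does not use that bound. The kernel is optimal: if it is multiplied by any factor tending to zero at the origin, then some compact set has visible parts of positive capacity in every direction. As a consequence, the critical Hausdorff gauge for visible parts is determined up to a factor $\log^{1+\varepsilon}(1/r)$.
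\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be compact and let $e\in S^{d-1}$. The points of $K$ that can be seen from the direction $e$ form the \emph{visible part}
\[
\Vis_e(K)=\big\{z\in K:\ z+te\notin K\text{ for all }t>0\big\}.
\]
The visibility problem asks how large this set can be for a typical $e$.

J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO} treated several special classes of planar sets. It was shown in \cite{JJN} that if $s>1$ and a planar compact set has finite $\HH^s$ measure, then almost all its visible parts are $\HH^s$-null. For arbitrary compact sets, the first almost sure dimension bound below $d$ was $d-1/(50d)$, due to Orponen \cite{Orponen2023}. D\k{a}browski \cite{Dabrowski} reduced it to $d-1/6$. For Ahlfors regular sets, see \cite{Dabrowski,LiTaylor}.

The optimal dimension is now known. Orponen and Rutar \cite{OR} proved the bound $3/2$ in the plane, and this value is attained \cite{Orponen2026,OR}. He, Jian and Liang \cite{HJL} deduced by slicing that
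\begin{equation}\label{eq:known}
\dimH\Vis_e(K)\le d-\tfrac12\quad\text{for almost every }e\in S^{d-1}
\end{equation}
in every dimension, and this is also sharp. These results concern exponents only. They do not say how large the visible parts are in the critical dimension, and Orponen \cite[Problem~2]{Orponen2026} asked whether the visible parts of a planar compact set can all have positive $\HH^{3/2}$ measure.

In this paper we solve the corresponding endpoint problem for capacities, in all dimensions. For a Borel set $A$ put
\[
\Capa_s(A)=\sup_\sigma I_s(\sigma)^{-1},\qquad
I_s(\sigma)=\iint|z-z'|^{-s}\,d\sigma(z)\,d\sigma(z'),
\]
where $\sigma$ runs over the probability measures carried by $A$. A \emph{gauge} is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\HH^h$ is the associated Hausdorff measure.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
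\item[(i)] For every compact $K\subset\R^d$,
\[
\Capa_{d-1/2}\big(\Vis_e(K)\big)=0\quad\text{for $\HH^{d-1}$-almost every }e\in S^{d-1}.
\]
For these $e$ we have $\HH^h(\Vis_e(K))=0$ for every gauge with $\int_0^1h(r)r^{-d-1/2}\,dr<\infty$.
\item[(ii)] Let $\psi>0$ be a bounded Borel function with $\psi(r)\to0$ as $r\to0$. There is a compact $K\subset\R^d$ such that, for every $e\in S^{d-1}$, the set $\Vis_e(K)$ carries a non-atomic probability measure $\sigma$ with
\[
\iint\frac{\psi(|z-z'|)}{|z-z'|^{d-1/2}}\,d\sigma(z)\,d\sigma(z')<\infty.
\]
Likewise, if $h(r)/r^{d-1/2}\to\infty$ as $r\to0$, there is a compact $K\subset\R^d$ with $\HH^h(\Vis_e(K))=\infty$ for every $e\in S^{d-1}$.
\end{enumerate}
\end{theorem}

Part (i) contains \eqref{eq:known}, and it applies to $h(r)=r^{d-1/2}\log^{-1-\varepsilon}(1/r)$. Part (ii) applies to $h(r)=r^{d-1/2}\log\log(1/r)$, or to any more slowly divergent factor. We do not decide the case $h(r)=r^{d-1/2}$, so Orponen's question remains open in its Hausdorff measure form.

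Part (i) is the case $s=d-1/2$ of the following result.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $d-1/2\le s<d$. For every compact $K\subset\R^d$,
\[
\HH^{3d-2-2s}\big(\{e\in S^{d-1}:\Capa_s(\Vis_e(K))>0\}\big)=0.
\]
\end{theorem}

We prove this directly in $\R^d$, by studying point--line pairs. Throughout we write
\[
n=d-1,\qquad a=d-s\in(0,\tfrac12],\qquad \tau=3d-2-2s=n-1+2a.
\]
An element $\omega=(x,y,p)$ of $\Omega=[0,1)\times[0,1)^n\times[0,1)^n$ consists of a point $z=(x,y)$ and a slope $p$. The line through $z$ with direction $(1,p)$ has coordinates $\ell(\omega)=(p,y-xp)\in\R^{2n}$. Call a Borel set $F\subset\Omega$ \emph{unobstructed} if
\[
y'-y\ne(x'-x)p\qquad\text{whenever }(x,y,p),(x',y',p')\in F\text{ and }x'>x.
\]
Call a probability measure $m$ on $\Omega$ \emph{admissible} if $dm=d\sigma_p(z)\,d\kappa(p)$, where $(\sigma_p)$ is a Borel family of finite measures and $\kappa(J)\le2^{-j\tau}$ for every dyadic cube $J\subset[0,1)^n$ of side $2^{-j}$. For $X\subset\Omega$ we abbreviate $\sigma_p(\{z:(z,p)\in X\})$ to $\sigma_p(X)$.

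Let $\QQ_j$ and $\TT_j$ be the partitions of $\Omega$ according to the dyadic cube of side $2^{-j}$ containing $z$ and $\ell(\omega)$, respectively. Let $Q_j(\omega)$ and $T_j(\omega)$ be their members containing $\omega$. The slopes occurring in $T\in\TT_j$ lie in one dyadic cube $J_T$ of side $2^{-j}$. We assign the weights $|Q|=2^{-jd}$ and $|T|=2^{-jn}\kappa(J_T)$, and for a Borel set $E\subset\Omega$ we put
\[
u_j^E(\omega)=\frac{m(E\cap Q_j(\omega))}{|Q_j(\omega)|},\qquad
v_j^E(\omega)=\frac{m(E\cap T_j(\omega))}{|T_j(\omega)|},\qquad
\theta_j(\omega)=2^{js}\sigma_p(Q_j(\omega)).
\]
Thus $u_j=u_j^\Omega$ is the density of the points at scale $2^{-j}$, and $v_j=v_j^\Omega$ is the density of the lines. Both are positive and finite $m$-almost everywhere. Our key estimate is as follows.

\begin{proposition}\label{prop:key}
There is $C=C(d)$ with the following property. Let $m$ be admissible, let $j\ge1$ and $\theta>0$, and let $E\subset\Omega$ be unobstructed. If $\theta_j\le\theta$ on $E$ and $m(E)\ge C\theta2^{-j/2}$, then
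\begin{equation}\label{eq:key}
\frac{m(E)^3}{\theta}\le Cj\sum_{k\ge j}2^{-a(k-j)}
\Big(\int_E\frac{u_k^E}{u_j^2}\,dm\Big)^{1/2}
\Big(\int_E\frac{v_k^E}{v_j^2}\,dm\Big)^{1/2}.
\end{equation}
\end{proposition}

If $\theta$ is small, then at resolution $2^{-j}$ many points of $E$ appear to hide one another. These approximate incidences must all disappear at finer scales, and the high--low inequality limits how many can do so. That inequality goes back to Roth and to Guth, Solomon and Wang \cite{GSW}. We use a version of the form given by Cohen, Pohoata and Zakharov \cite[Theorem~3.1]{CPZ1}. The idea of starting it from the incidences that a set of point--line pairs has with itself is taken from \cite{CPZ2}.

To reach the endpoint, we apply Proposition \ref{prop:key} twice. The first application shows that finite energy forces $u_jv_j$ to grow slowly. This makes the sum in \eqref{eq:key} bounded for a positive proportion of the scales $j$. The second application then gives $\theta_j\gtrsim1/j$ too often for the energy to be finite.

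Section 2 proves Proposition \ref{prop:key}, and Section 3 proves the two theorems.

\section{Proof of Proposition \ref{prop:key}}

In this section $m$ is admissible, and implicit constants depend only on $d$. Note that
\begin{equation}\label{eq:weights}
\sum_{Q\in\QQ_j}|Q|=1,\qquad\sum_{T\in\TT_j}|T|\le2^n,
\end{equation}
and that the weights of the children of $Q$ or $T$ add up to at most $|Q|$ or $|T|$. Since $y=xp+b$ when $\ell(\omega)=(p,b)$, we also have:
\begin{equation}\label{eq:tube}
\text{over each dyadic $x$-interval of length $2^{-j}$, a set $T\in\TT_j$ meets $O(1)$ members of $\QQ_j$.}
\end{equation}

Below, $\lambda$ and $\lambda'$ are finite measures, absolutely continuous with respect to $m$. Define
\[
A_k(\lambda)=\sum_{Q\in\QQ_k}\frac{\lambda(Q)^2}{|Q|},\qquad
B_k(\lambda)=\sum_{T\in\TT_k}\frac{\lambda(T)^2}{|T|},
\]
omitting the $m$-null members. By Cauchy--Schwarz, both quantities are nondecreasing in $k$. Fix a nonnegative $\varphi\in C_c^\infty(\R^n)$ with $\varphi\ge1$ on $[-4,4]^n$. For a function $\chi$ on $\R^n$ write $\chi_k(t)=2^{kn}\chi(2^kt)$. We count incidences between the lines of $\lambda$ and the points of $\lambda'$ by
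\[
S_k(\lambda,\lambda')=\iint\varphi_k\big(y'-y-(x'-x)p\big)\,d\lambda(\omega)\,d\lambda'(\omega').
\]
Suppose that $Q\in\QQ_k$ and $T\in\TT_k$ have a common element. Comparing $\omega$ and $\omega'$ with that element gives
\begin{equation}\label{eq:incident}
\varphi_k\big(y'-y-(x'-x)p\big)\ge2^{kn}\qquad(\omega\in T,\ \omega'\in Q).
\end{equation}

We need two lemmas. The first is the high--low inequality.

\begin{lemma}\label{lem:highlow}
For $k\ge0$,
\[
|S_{k+1}(\lambda,\lambda')-S_k(\lambda,\lambda')|\lesssim2^{-ak}A_k(\lambda')^{1/2}B_k(\lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the image of $\lambda'$ under $\omega\mapsto z$, and let $\tilde\mu$ be a signed measure with $|\tilde\mu|\le\mu$. Let $\Phi$ be the $L^1$-normalized indicator of $B(0,c2^{-k})$, with $c=c(d)$ small. If $D\subset\R^d$ is a cube with side $2^k$ and centre $\xi_0$, then $|\widehat\Phi|\ge1/2$ on $D-\xi_0$. Hence
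\begin{equation}\label{eq:cube}
\int_D|\widehat{\tilde\mu}|^2\le4\|(e^{-2\pi i\xi_0\cdot z}\tilde\mu)*\Phi\|_2^2\le4\|\mu*\Phi\|_2^2\lesssim A_k(\lambda').
\end{equation}
Let $\chi\in C_c^\infty(\R^n)$ have integral zero, and put
\[
G(p,b)=\int\chi_k(y-xp-b)\,d\tilde\mu(x,y).
\]
The Fourier transform of $G$ in $b$ is $\widehat\chi(-2^{-k}\xi')\,\widehat{\tilde\mu}(-p\cdot\xi',\xi')$. The image of Lebesgue measure on $[0,1]^n$ under $p\mapsto\xi_1=-p\cdot\xi'$ has density $\lesssim|\xi'|^{-1}$ and is supported in $|\xi_1|\lesssim|\xi'|$. Also $|\widehat\chi(t)|^2\lesssim_\chi|t|(1+|t|)^{-d-1}$. By Plancherel's theorem and \eqref{eq:cube},
\begin{equation}\label{eq:smoothing}
\int_{[0,1]^n}\int_{\R^n}|G|^2\,db\,dp
\lesssim_\chi2^{-k}\int_{\R^d}\frac{|\widehat{\tilde\mu}(\xi)|^2}{(1+2^{-k}|\xi|)^{d+1}}\,d\xi
\lesssim2^{-k}A_k(\lambda').
\end{equation}

Let $g$ be the function $G$ for $\chi=\varphi_1-\varphi$ and $\tilde\mu=\mu$. Then $S_{k+1}-S_k=\int g\circ\ell\,d\lambda$. Every $2^{-k|\alpha|}\partial^\alpha g$ is again of the form $G$, with $\chi$ a derivative of $\pm(\varphi_1-\varphi)$ and $\tilde\mu$ equal to $\mu$ times a power of $x$. Apply Sobolev's inequality on each dyadic cube of side $2^{-k}$ in $[0,1)^n\times\R^n$. With \eqref{eq:smoothing}, this gives
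\[
2^{-2kn}\sum_{T\in\TT_k}\sup_T|g\circ\ell|^2
\lesssim\sum_{|\alpha|\le n+1}\|2^{-k|\alpha|}\partial^\alpha g\|_{L^2([0,1]^n\times\R^n)}^2
\lesssim2^{-k}A_k(\lambda').
\]
Since $|T|\le2^{-k(n+\tau)}=2^{-2kn}2^{k(1-2a)}$, we obtain $\sum_T|T|\sup_T|g\circ\ell|^2\lesssim2^{-2ak}A_k(\lambda')$. The lemma follows by Cauchy--Schwarz.
\end{proof}

Visibility forbids incidences only in front of a point. We therefore let $S_j^+(\lambda,\lambda')$ be the part of the integral $S_j(\lambda,\lambda')$ on which $\lfloor2^jx\rfloor<\lfloor2^jx'\rfloor$.

\begin{lemma}\label{lem:onesided}
If $\lambda$ and $\lambda'$ are carried by the same unobstructed set $E$, then for $j\ge1$,
\[
S_j^+(\lambda,\lambda')\lesssim j\sum_{k\ge j}2^{-ak}A_k(\lambda')^{1/2}B_k(\lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $D\subset[0,1)$ be a dyadic interval of length greater than $2^{-j}$. Let $\lambda_D$ be the restriction of $\lambda$ to the set where $x$ is in the left half of $D$, and let $\lambda'_D$ be the restriction of $\lambda'$ to the set where $x$ is in the right half. Then $S_j^+(\lambda,\lambda')=\sum_DS_j(\lambda_D,\lambda'_D)$.

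Restrict $\lambda_D$ and $\lambda_D'$ further to compact subsets of $E$ lying over the respective halves. On the product of these compact sets, the continuous function $y'-y-(x'-x)p$ does not vanish. So $S_k=0$ for the restricted measures when $k$ is large. We sum Lemma \ref{lem:highlow} over $k\ge j$ and then exhaust by compact sets, to get
\[
S_j(\lambda_D,\lambda_D')\lesssim\sum_{k\ge j}2^{-ak}A_k(\lambda'_D)^{1/2}B_k(\lambda_D)^{1/2}.
\]
For intervals $D$ of a fixed length, $\sum_DA_k(\lambda_D')\le A_k(\lambda')$ and $\sum_DB_k(\lambda_D)\le B_k(\lambda)$. There are $j$ possible lengths, so Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $\eta=m(E)$. The hypothesis on $\theta_j$ gives $\sigma_p(E\cap Q)\le\theta2^{-js}$ for all $p$ and all $Q\in\QQ_j$. Therefore
\begin{equation}\label{eq:cell}
m(E\cap Q\cap T)\le\theta2^{-js}\kappa(J_T)\qquad(Q\in\QQ_j,\ T\in\TT_j).
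\end{equation}
Let $T^-(\omega)$ be the part of $T_j(\omega)$ on which $\lfloor2^jx\rfloor$ is strictly smaller than at $\omega$. Let $E'$ be the set of $\omega\in E$ for which
\begin{equation}\label{eq:good}
m(E\cap Q_j(\omega))>\frac\eta8\,m(Q_j(\omega))
\quad\text{and}\quad
m(E\cap T^-(\omega))>\frac\eta8\,m(T_j(\omega)).
\end{equation}

The first condition fails on a subset of $E$ of measure at most $\eta/8$. For the second, fix $T\in\TT_j$ and consider the rightmost dyadic $x$-interval of length $2^{-j}$ over which it fails. The part of $E\cap T$ to the left of this interval has measure at most $\eta\,m(T)/8$. By \eqref{eq:tube} and \eqref{eq:cell}, the part over the interval has measure
\[
\lesssim\theta2^{-js}\kappa(J_T)=\theta2^{-j(1-a)}|T|\le\theta2^{-j/2}|T|.
\]
Summing over $T$ and using \eqref{eq:weights}, we see that the second condition fails on measure at most $\eta/8+O(\theta2^{-j/2})$. Thus $m(E')\ge\eta/2$ if $C$ is large enough.

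Now take
\[
d\lambda=\mathbf 1_Ev_j^{-1}\,dm,\qquad d\lambda'=\mathbf 1_Eu_j^{-1}\,dm,
\]
and let $\mathcal C$ be the family of pairs $(Q,T)\in\QQ_j\times\TT_j$ with $E'\cap Q\cap T\ne\emptyset$. For such a pair, \eqref{eq:good} shows that $\lambda'(Q)\ge\eta|Q|/8$, and that the part of $T$ to the left of $Q$ has $\lambda$-measure at least $\eta|T|/8$. The sets $T\times Q$ are disjoint, so \eqref{eq:incident} and \eqref{eq:cell} give
\[
S_j^+(\lambda,\lambda')\ge\frac{\eta^2}{64}\sum_{\mathcal C}2^{jn}|Q||T|
=\frac{\eta^2}{64}\,2^{-jd}\sum_{\mathcal C}\kappa(J_T)
\ge\frac{\eta^2}{64}\,\frac{2^{-aj}}{\theta}\,m(E')
\ge\frac{\eta^32^{-aj}}{128\,\theta}.
\]
For $k\ge j$ we have
\begin{equation}\label{eq:AB}
A_k(\lambda')=\int_E\frac{u_k^E}{u_j^2}\,dm,\qquad B_k(\lambda)=\int_E\frac{v_k^E}{v_j^2}\,dm.
\end{equation}
Lemma \ref{lem:onesided} now yields \eqref{eq:key}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

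We first derive three consequences of the following assumption, which will turn out to be contradictory:
\begin{equation}\label{eq:assumption}
\text{$m$ is admissible,}\quad\text{$F$ is unobstructed,}\quad m(F)=1,\quad\sum_{k\ge0}\theta_k\le M\text{ on }F.
\end{equation}
Until Theorem \ref{thm:general} is proved, implicit constants may depend on $d$, $s$ and $M$. Logarithms are to base $2$.

\begin{lemma}\label{lem:tails}
Assume \eqref{eq:assumption}. Let $E\subset F$ be Borel and let $j\ge0$. Suppose that for each $Q\in\QQ_j$ the slopes occurring in $E\cap Q$ lie in a set of $\kappa$-measure at most $\alpha$. Suppose also that for each $T\in\TT_j$ the set $E\cap T$ meets at most $\beta2^j$ members of $\QQ_j$. Then
\[
\sum_{k\ge j}2^{-ak}\int_Eu_k^E\,dm\lesssim\alpha,\qquad
\sum_{k\ge j}2^{-ak}\int_Ev_k^E\,dm\lesssim\beta.
\]
\end{lemma}

\begin{proof}
Put
\[
w_k=2^{ks}\int\sum_{Q\in\QQ_k}\sigma_p(E\cap Q)^2\,d\kappa(p)\le\int_E\theta_k\,dm,
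\]
so that $\sum_kw_k\le M$. Let $k\ge j$. For $Q\in\QQ_k$, Cauchy--Schwarz gives $m(E\cap Q)^2\le\alpha\int\sigma_p(E\cap Q)^2\,d\kappa$. Summing over $Q$, we get $2^{-ak}\int_Eu_k^E\,dm\le\alpha w_k$.

For $T\in\TT_k$, the set $E\cap T$ lies over at most $\beta2^k$ dyadic $x$-intervals of length $2^{-k}$. By \eqref{eq:tube} it meets $O(\beta2^k)$ members of $\QQ_k$. Using Cauchy--Schwarz twice,
\[
\frac{m(E\cap T)^2}{|T|}\le2^{kn}\int\sigma_p(E\cap T)^2\,d\kappa
\lesssim\beta2^{kd}\int\sum_{Q\in\QQ_k}\sigma_p(E\cap T\cap Q)^2\,d\kappa.
\]
Summing over $T$, we get $2^{-ak}\int_Ev_k^E\,dm\lesssim\beta w_k$.
\end{proof}

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:assumption}. For $m$-almost every $\omega$, we have $u_j(\omega)v_j(\omega)\le2^{3aj/4}$ for all large $j$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:tails}, with $E=F$, $j=0$ and $\alpha=\beta=1$, gives $\sum_k2^{-ak}(A_k(m)+B_k(m))\lesssim1$. By Lemma \ref{lem:highlow}, $S_j(m,m)\lesssim1$ for all $j$. Hence \eqref{eq:incident} implies
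\begin{equation}\label{eq:upper}
\sum_{Q\in\QQ_j,\ T\in\TT_j,\ Q\cap T\ne\emptyset}2^{jn}m(Q)m(T)\lesssim1.
\end{equation}

By the Borel--Cantelli lemma, it suffices to show that $m(\{u_jv_j>2^{3aj/4}\})\le j^{-2}$ for large $j$. Suppose that this fails for some large $j$. The bound $\sigma_p(F\cap Q)\le M2^{-js}$ and \eqref{eq:tube} give $u_j,v_j\lesssim2^{aj}$. So on the set in question, each of $u_j$ and $v_j$ takes values in $O(j)$ dyadic ranges. We find numbers $U,V$ and a Borel set $E_0\subset F$ with
\[
m(E_0)\gtrsim j^{-4},\qquad UV\gtrsim2^{3aj/4},\qquad U\le u_j<2U\ \text{ and }\ V\le v_j<2V\ \text{ on }E_0.
\]
For $Q\in\QQ_j$ and $T\in\TT_j$, define
\[
\alpha(Q)=\sum_{T:\,E_0\cap Q\cap T\ne\emptyset}\kappa(J_T),\qquad
\beta(T)=2^{-j}\,\#\{Q:E_0\cap Q\cap T\ne\emptyset\}.
\]
If $E_0\cap Q\cap T\neq\emptyset$, then $2^{jn}m(T)\ge V\kappa(J_T)$ and $2^{jn}m(Q)\ge U2^{-j}$. Thus \eqref{eq:upper} gives
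\[
\sum_Qm(Q)\alpha(Q)\lesssim V^{-1},\qquad\sum_Tm(T)\beta(T)\lesssim U^{-1}.
\]
Remove from $E_0$ all $Q$ with $\alpha(Q)>j^5/V$ and all $T$ with $\beta(T)>j^5/U$. This removes measure $O(j^{-5})$, so the remaining set $E$ has $m(E)\gtrsim j^{-4}$. It satisfies the hypotheses of Lemma \ref{lem:tails} with $\alpha=j^5/V$ and $\beta=j^5/U$. Proposition \ref{prop:key} with $\theta=M$, followed by Cauchy--Schwarz in $k$, gives
\[
j^{-12}\lesssim j\,\frac{2^{aj}}{UV}\Big(\frac{j^5}{V}\Big)^{1/2}\Big(\frac{j^5}{U}\Big)^{1/2}
=\frac{j^62^{aj}}{(UV)^{3/2}}\lesssim j^62^{-aj/8}.
\]
This is false for large $j$.
\end{proof}

Fix the integer $N=\lceil180/a\rceil$. Call $i\ge0$ \emph{regular} for $\omega$ if, with $j=Ni$,
\begin{equation}\label{eq:regular}
u_k(\omega)\le2^{0.9a(k-j)}u_j(\omega)\quad\text{and}\quad v_k(\omega)\le2^{0.9a(k-j)}v_j(\omega)
\qquad\text{for all }k\in N\Z,\ k\ge j.
\end{equation}

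\begin{lemma}\label{lem:regular}
Assume \eqref{eq:assumption}. For $m$-almost every $\omega$, the regular integers have lower density at least $1/9$.
\end{lemma}

\begin{proof}
Let $X_i=\log^+(u_{Ni}/u_{N(i+1)})$. For $Q\in\QQ_{Ni}$ and $t\ge0$, the set $Q\cap\{X_i>t\}$ is a union of sets $Q'\in\QQ_{N(i+1)}$ with $m(Q')<2^{-t}m(Q)|Q'|/|Q|$. Its measure is therefore at most $2^{-t}m(Q)$, and so $\int_Q2^{X_i/2}\,dm\le2m(Q)$. Since $X_0,\dots,X_{i-1}$ are constant on $Q$, induction gives
\[
\int2^{(X_0+\dots+X_{l-1})/2}\,dm\le2^l.
\]
By Markov's inequality and Borel--Cantelli, almost surely $\sum_{i<l}X_i\le4l$ for large $l$. The same argument applies with $v$ in place of $u$.

Combining these bounds with Lemma \ref{lem:growth}, for almost every $\omega$ and all large $l$ we obtain
\[
\Gamma(l):=\sum_{i<l}\Big(\log^+\frac{u_{N(i+1)}}{u_{Ni}}+\log^+\frac{v_{N(i+1)}}{v_{Ni}}\Big)
\le\log\frac{u_{Nl}v_{Nl}}{u_0v_0}+8l\le0.8aNl.
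\]
Put $L=0.9aN$ and $\Gamma^*(i)=\sup_{l\ge i}(\Gamma(l)-Ll)$. Then $\Gamma^*(0)\ge0$, and $\Gamma^*(l)\le-Ll/9$ for large $l$.

If $\Gamma^*(i)>\Gamma^*(i+1)$, the supremum defining $\Gamma^*(i)$ is attained at $l=i$. Then $\Gamma(l)-\Gamma(i)\le L(l-i)$ for all $l\ge i$, so $i$ is regular. In this case we also have $\Gamma^*(i)-\Gamma^*(i+1)\le L$, because $\Gamma$ is nondecreasing. Hence, for large $l$, at least $l/9$ of the integers $i<l$ are regular.
\end{proof}

We use two classical facts. The first is Frostman's lemma \cite[Chapter~II]{Carleson}: an analytic set $A\subset\R^d$ with $\HH^h(A)>0$ contains the compact support of a nonzero measure $\mu$ with $\mu(B(z,r))\le h(r)$ for all $z$ and $r$. The second is the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris}: a Borel subset of a product of Polish spaces contains the graph of a universally measurable map defined on its projection.

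\begin{proof}[Proof of Theorem \ref{thm:general}]
The set $\{(z,e):z\in\Vis_e(K)\}$ is Borel. Indeed, its complement in $K\times S^{d-1}$ is the union over $i\ge1$ of the compact sets on which $z+te\in K$ for some $t\in[1/i,i]$. Consider the pairs $(e,\sigma)$, where $\sigma$ is a probability measure on $K$ with $\sigma(\Vis_e(K))=1$ and $I_s(\sigma)<\infty$. They form a Borel set, by \cite[Theorem~17.25]{Kechris} and the lower semicontinuity of $I_s$. Its projection
\[
\Theta=\{e:\Capa_s(\Vis_e(K))>0\}
\]
is analytic.

Suppose that $\HH^\tau(\Theta)>0$. Take a $\tau$-Frostman measure $\kappa$ on $\Theta$ and a measurable choice of $\sigma$ for each $e\in\Theta$. After discarding a $\kappa$-null set, the choice is Borel. Restrict $\kappa$ to a small cap of positive measure and apply a similarity. We may then assume that $K\subset[0,1)^d$ and that the directions are those of the vectors $(1,p)$, $p\in[0,1)^n$. We regard $\kappa$ as a measure in the variable $p$, and write $\sigma_p$ for the chosen measures. They satisfy
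\[
\sum_{k\ge0}\theta_k(z,p)\lesssim\int|z-z'|^{-s}\,d\sigma_p(z')<\infty\qquad\text{for $\sigma_p$-almost every }z.
\]
Let $F$ be the set of $(z,p)$ such that $z$ is visible in the direction $(1,p)$ and this sum is at most $M$. The set $F$ is unobstructed, and it has positive measure if $M$ is large. Restricting the measures $\sigma_p$ to $F$ can only decrease $\theta_k$. After multiplying $\kappa$, $\sigma_p$ and $M$ by constants, we have \eqref{eq:assumption}.

Fix $\varepsilon>0$. For $\omega\in F$, the integers $i\geq1$ with $\theta_{Ni}(\omega)>\varepsilon/i$ have a finite sum of reciprocals, so they have density zero. Let
\[
E_i=\{\omega\in F:\ i\text{ is regular for $\omega$, and }\theta_{Ni}(\omega)\le\varepsilon/i\}.
\]
By Lemma \ref{lem:regular} and Fatou's lemma, $\liminf_l l^{-1}\sum_{i=1}^lm(E_i)\ge1/9$. So there are arbitrarily large $i$ with $m(E_i)\ge1/10$.

For a large such $i$, apply Proposition \ref{prop:key} with $E=E_i$, $j=Ni$ and $\theta=\varepsilon/i$. If $k\ge j$ is a multiple of $N$, then \eqref{eq:regular} and \eqref{eq:weights} give
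\[
\int_E\frac{u_k^E}{u_j^2}\,dm\le2^{0.9a(k-j)}\int\frac{dm}{u_j}\lesssim2^{0.9a(k-j)}.
\]
The same holds for $v$. By \eqref{eq:AB} these integrals are nondecreasing in $k$, so the bounds extend to all $k\ge j$. Therefore \eqref{eq:key} reads
\[
\frac i\varepsilon\lesssim Ni\sum_{k\ge j}2^{-0.1a(k-j)}\lesssim i,
\]
with constants independent of $\varepsilon$. For small $\varepsilon$ this is a contradiction.
\end{proof}

For the sharpness we follow the scheme of \cite{Orponen2026}, which iterates an arithmetic grid configuration along a sparse sequence of scales. The additional point here is that each step loses only a constant factor.

\begin{lemma}\label{lem:example}
Let $\varepsilon_k>0$ and $\varepsilon_k\to0$. There are a compact set $K_0\subset\R^2$ and probability measures $\sigma^p$ on $K_0$, $p\in[0,1]$, with the following properties. A line of slope $p$ through a point of $\spt\sigma^p$ contains no other point of $K_0$, and
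\[
\sum_{k\ge0}\varepsilon_k2^{3k/2}\sup_z\sigma^p(B(z,2^{-k}))<\infty.
\]
\end{lemma}

\begin{proof}
Let $R=[1,2]\times[0,1]$ and $c=1/20$, and let $\|t\|$ be the distance from $t$ to $\Z$. In this proof squares are closed and $|\cdot|$ denotes the area of a planar set. Enumerate as $(X_i,X_i')$, $i\ge1$, all pairs of open intervals that meet $[1,2]$ and have rational endpoints, lengths at most $c$, and disjoint closures. Fix $x_i\in X_i'\cap[1,2]$.

Let $q=q_i\ge2$ be an integer, to be chosen below. For each $p\in[0,1]$ choose $\beta\in[0,2]$ with $q^2p+\beta/x_i\in\Z+\frac12$, and set
\begin{align*}
P_i&=\{(x,y)\in R:\ \|q/x\|\le c/q,\ \|q^2y/x\|\le c\},\\
L_i^p&=\{(x,y)\in R:\ \|q(y-px)-\beta/q\|\le c/q\}.
\end{align*}
We claim that
\begin{equation}\label{eq:avoid}
\text{a line of slope $p$ that meets $L_i^p$ does not meet $P_i\cap(X_i'\times\R)$.}
\end{equation}
Such a line has the equation $y=px+l/q+\beta'/q^2$, with $l\in\Z$, $|l|\le3q$ and $|\beta'-\beta|\le c$. On this line,
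\[
\frac{q^2y}{x}=\Big(q^2p+\frac\beta{x_i}\Big)+l\,\frac qx+\Big(\frac{\beta'}x-\frac\beta{x_i}\Big).
\]
If $x\in X_i'\cap[1,2]$ and $\|q/x\|\le c/q$, each of the last two terms is within $3c$ of an integer. Hence $\|q^2y/x\|\ge\frac12-6c>c$, which proves \eqref{eq:avoid}.

Next let $Z$ be $P_i$ or $L_i^p$. The following two statements hold with absolute constants, uniformly in $p$.
\begin{enumerate}
\item[(a)] If $D$ is a dyadic square of side $r$, then $q|Z\cap D|\lesssim r^2+\min\{qr^2,r/q\}$.
\item[(b)] Let $D\subset R$ be a dyadic square. If $q$ is large in terms of its side, and $k$ is large in terms of $q$, then the dyadic squares of side $2^{-k}$ contained in $Z\cap D$ have total area $\gtrsim|D|/q$.
\end{enumerate}
For (a), note that the $x$-projection of $P_i$, and each vertical section of $L_i^p$, is a union of intervals of length $O(q^{-2})$ at mutual distances $\gtrsim1/q$. For (b), replace $c$ by $c/2$ in the definition of $Z$. By Fubini's theorem the smaller set has area $\gtrsim|D|/q$ in $D$. A neighbourhood of it in $R$, of radius comparable to $q^{-2}$, lies in $Z$.

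We now construct integers $k_0<k_1<\cdots$, numbers $\Delta_i$, and probability measures $\sigma_i^p$. The density of $\sigma_i^p$ will be at most $\Delta_i$, and constant inside each dyadic square of side $2^{-k_i}$. We always take $k_i$ so large that $\Delta_i2^{-k_i/2}\le2^{-i}$, and that no such square meets both $X_{i+1}\times\R$ and $X_{i+1}'\times\R$. Start with Lebesgue measure on $R$ and $\Delta_0=1$.

Given stage $i-1$, choose $q=q_i$ so large that (b) applies to squares of side $2^{-k_{i-1}}$, and that
\[
\Delta_{i-1}\sum_{k\ge0}\varepsilon_kt_k\le2^{-i},\qquad t_k=\min\{q2^{-k/2},q^{-1}2^{k/2}\}.
\]
This is possible because $\varepsilon_k\to0$, the sum $\sum_kt_k$ is bounded in $q$, and each $t_k$ tends to $0$ as $q\to\infty$. Let $D\subset R$ be a dyadic square of side $2^{-k_{i-1}}$. If $D$ meets $X_i'\times\R$, spread its mass uniformly over the dyadic squares of side $2^{-k_i}$ contained in $D\cap P_i$. If $D$ meets $X_i\times\R$, do the same with $D\cap L_i^p$. Otherwise leave the measure on $D$ unchanged. This defines $\sigma_i^p$. By (b), its density is at most $\Delta_i=Cq\Delta_{i-1}$. This bound does not depend on $k_i$, so $k_i$ can be taken as large as required.

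If $D$ is a dyadic square of side $2^{-k}$, with $k_{i-1}<k\le k_i$, then (a) gives
\[
2^{3k/2}\sigma_i^p(D)\lesssim\Delta_{i-1}(2^{-k/2}+t_k),
\]
and later stages do not change the mass of $D$. So the weak limit $\sigma^p$ of the measures $\sigma_i^p$ satisfies
\[
\sum_{k_{i-1}<k\le k_i}\varepsilon_k2^{3k/2}\sup_z\sigma^p(B(z,2^{-k}))\lesssim2^{-i}\big(1+\sup_k\varepsilon_k\big).
\]
Summing over $i$ gives the required estimate.

Finally, let $K_0$ be the set of $(x,y)\in R$ that belong to $P_i$ for every $i$ with $x\in X_i'$. This set is compact and contains $\spt\sigma^p$. Suppose that distinct points $(x,y)\in\spt\sigma^p$ and $(x',y')\in K_0$ lie on a line of slope $p$. Choose $i$ with $x\in X_i$ and $x'\in X_i'$. Then $(x,y)\in L_i^p$ and $(x',y')\in P_i$, contrary to \eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=d-1/2$, so that $\tau=d-1$.

(i) The capacity statement is Theorem \ref{thm:general}. If $\HH^h(\Vis_e(K))>0$, Frostman's lemma gives a probability measure $\sigma$ on $\Vis_e(K)$ with $\sigma(B(z,r))\lesssim h(r)$. Then $I_s(\sigma)\lesssim1+\int_0^1h(r)r^{-s-1}\,dr$. If this integral is finite, the capacity is positive.

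(ii) Let $\varepsilon_k\to0$, take $K_0$ from Lemma \ref{lem:example}, and put $K_1=K_0\times[0,1]^{d-2}$, as in \cite{OR,HJL}. Let $e$ be the direction of $(1,p,w)$, with $p\in(0,1)$ and $w\in\R^{d-2}$. Let $\sigma$ be the product of $\sigma^p$ with Lebesgue measure on $[0,1]^{d-2}$. A line in the direction $e$ projects injectively onto a planar line of slope $p$. Hence $\spt\sigma\subset\Vis_e(K_1)$, and
\begin{equation}\label{eq:final}
\sum_{k\ge0}\varepsilon_k2^{ks}\sup_z\sigma(B(z,2^{-k}))<\infty.
\end{equation}

These directions include a spherical cap of angular radius less than $\pi/2$. Cover $S^{d-1}$ by finitely many rotated copies of this cap, with distinct centres $e_i$. Let $K$ be the union of the correspondingly rotated copies of $K_1$, translated by $\Lambda e_i$, where $\Lambda$ is large. If $e$ is in the $i$-th cap, then $z\cdot e_i\ge\Lambda-O(1)$ along every ray that starts in the $i$-th copy and has direction $e$. On any other copy, say the $i'$-th, $z\cdot e_i\le\Lambda\,e_{i'}\cdot e_i+O(1)$. For large $\Lambda$ these rays therefore miss the other copies. So for every $e\in S^{d-1}$, the set $\Vis_e(K)$ carries a probability measure satisfying \eqref{eq:final}.

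Choose $\varepsilon_k=(k+1)^{-1}+\sup_{0<r\le2^{-k}}\psi(r)$. Then \eqref{eq:final} shows that $\sigma$ has no atoms, and a dyadic decomposition gives the energy bound.

For the last assertion choose $\varepsilon_k=2^{-ks}/h(2^{-k-1})$, which tends to zero. Then \eqref{eq:final} implies $\sup_z\sigma(B(z,r))=o(h(r))$ as $r\to0$. The mass distribution principle gives $\HH^h(\Vis_e(K))=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carleson} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem{CPZ1} A. Cohen, C. Pohoata and D. Zakharov, \emph{A new upper bound for the Heilbronn triangle problem}, arXiv:2305.18253.

\bibitem{CPZ2} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.

\bibitem{Dabrowski} D. D\k{a}browski, \emph{Visible parts and slices of Ahlfors regular sets}, arXiv:2305.16026.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, arXiv:1904.05468.

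\bibitem{HJL} Y. He, C. Jian and Y. Liang, \emph{Visibility problem in higher dimensions}, arXiv:2609.35388.

\bibitem{JJMO} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, P. MacManus and T. C. O'Neil, \emph{Visible parts and dimensions}, Nonlinearity \textbf{16} (2003), 803--818.

\bibitem{JJN} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and J. Niemel\"a, \emph{Transversal mappings between manifolds and non-trivial measures on visible parts}, Real Anal. Exchange \textbf{30} (2004/05).

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LiTaylor} Z. Li and K. Taylor, \emph{Improved estimate for visible parts of planar Ahlfors-regular sets}, arXiv:2611.36647.

\bibitem{Orponen2023} T. Orponen, \emph{On the dimension of visible parts}, arXiv:1912.10898.

\bibitem{Orponen2026} T. Orponen, \emph{Planar sets with large visible parts}, arXiv:2606.29839.

\bibitem{OR} T. Orponen and A. Rutar, preprint (2026), arXiv:2606.06965.

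\end{thebibliography}

\end{document}
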